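# Chaotic stretching of ventilatory flow assessed under dynamical and measurement noise: a sufficient test and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract**

Wysocki et al. (2006) concluded from noise titration that resting human ventilation is chaotic, but titration has since been found to respond to non-chaotic signals. We replace it with a test whose error rate is proved. Flow is treated as a finite-memory process with smooth transition probabilities. Physiological noise may enter in any way, and instrument noise of unknown distribution is assessed from a blank recording. The transition probabilities define an exponent Λ that bounds from below the growth rate of the mean size of perturbations, in every mechanism able to produce them. We construct a lower confidence bound on Λ that is valid at every record length. It converges to Λ when all transitions are possible, and no valid bound can do better. The mean is also the lowest moment that can be tested: neither a fractional moment nor the largest Lyapunov exponent admits a valid test with any power in this setting. The study is theoretical, and no recordings were analysed.

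# 1. Introduction

Wysocki et al. (2006) applied noise titration (Barahona and Poon, 1996; Poon and Barahona, 2001) to 15-minute flow recordings from nine resting subjects. All nine had a positive noise limit, which was taken as sufficient evidence of chaos.

Numerical studies later found titration to be positive for non-chaotic systems driven by noise (Lei and Meng, 2008; Freitas et al., 2009; Gao et al., 2012). Poon et al. (2010) replied by widening the definition of chaos to include such systems. The objection matters for breathing, because the respiratory controller is continually perturbed.

Other methods do not close the gap. The Lyapunov exponent tests of Whang and Linton (1999) and Shintani and Linton (2004) are asymptotic, and they assume additive dynamical noise and an error-free recording. The procedure of Toker et al. (2020) was validated on benchmark systems. Hunt and Ott (2015) defined chaos through average expansion, but left its identification from experimental data aside. We know of no test with a proved error rate when dynamical noise of unspecified form and measurement noise are both present.

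Our aim was to construct such a test and to determine the strongest conclusion that any test could support.

# 2. Methods

### 2.1. *Signal model.*

Let $X_t$ be the flow, rescaled to $[0,1]$, and let $Z_t=(X_t,\dots,X_{t-K+1})\in S=[0,1]^K$. The recording $Y_1,\dots,Y_N$ obeys

$$X_{t+1}=g(Z_t,\omega_{t+1}),\qquad Y_t=X_t+\eta_t .$$

The inputs $\omega_t$ are independent, identically distributed and of any dimension. They are independent of the initial state, whose distribution is arbitrary. The *mechanism* $g$ is measurable, takes values in $[0,1]$, and is continuously differentiable in $z$ with $E\sup_z|\nabla g|<\infty$. Gradients are always taken in $z$. The autoregressions fitted during titration have the special form $g=f(z)+\omega$, with $f$ a polynomial.

The *transition law* is $F(y|z)=P(g(z,\omega)\le y)$, with density $p(y|z)$. For a given $\beta\ge1$, let $\mathcal P$ be the class of laws for which $p$ and $\nabla F$ are bounded by $\beta$ and are $\beta$-Lipschitz in $(z,y)$. The density may vanish. By the Arzelà–Ascoli theorem, $\mathcal P$ is compact for uniform convergence of $p$ and $\nabla F$.

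The instrument noise $\eta$ is stationary and independent of $X$. Its blocks are independent when they lie more than $J$ samples apart. Its distribution is otherwise arbitrary and unknown. An independent *blank* recording provides $N$ samples of this noise alone.

### 2.2. *Measures of sensitivity.*

Let $B_n(z)$ be the Jacobian of $Z_n$ with respect to $Z_0=z$, the inputs being held fixed. The largest Lyapunov exponent and the moment exponents (Arnold, 1984) are

$$\lambda=\limsup_n\frac1n\log\|B_n(z)\|,\qquad \Gamma_q=\limsup_n\frac1{qn}\log\sup_zE\|B_n(z)\|^q\quad(q>0).$$

$\Gamma_q$ is nondecreasing in $q$. Markov's inequality and the Borel–Cantelli lemma give $\lambda\le\Gamma_q$ almost surely. We call a mechanism *chaotic in the mean* if $\Gamma_1>0$.

### 2.3. *The intrinsic exponent.*

Write $[y,z]=(y,z_1,\dots,z_{K-1})$ for the state that follows $z$ when the new sample is $y$. Define a matrix $M(z,y)$ by

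$$M(z,y)v=\big(-\nabla F(y|z)\cdot v,\;p(y|z)v_1,\dots,p(y|z)v_{K-1}\big),$$

and put $D=1+\max\|M\|$. A function $W(z,v)$ is *homogeneous* if $W(z,cv)=cW(z,v)$ for $c\ge0$. For such functions set

$$TW(z,v)=\int_0^1W\big([y,z],M(z,y)v\big)\,dy,\qquad V_0(z,v)=|v|,\qquad V_n=T^nV_0 .$$

Each $V_n$ is continuous and is a seminorm in $v$.

A nonempty closed set $R\subset S$ is *trapping* if $M(z,y)=0$ whenever $z\in R$ and $[y,z]\notin R$. On such a set the maxima of $V_n$ are submultiplicative, so

$$\Lambda(R)=\lim_n\frac1n\log\max_{z\in R,\,|v|=1}V_n(z,v)$$

exists and equals the infimum over $n$. The *intrinsic exponent* is $\Lambda=\Lambda(S)$. It depends only on the transition law.

### 2.4. *Statistics.*

A recording contains $n_0=N-K$ windows of $K+1$ consecutive samples, ordered like $(Z_t,X_{t+1})$. Let $\hat\varphi(u)$ be the average of $\exp(iu\cdot\text{window})$ over the recording, and $\hat\psi(u)$ the same average over the blank. For a probability $\mu$ on $S$, put

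$$\varphi_{\mu,p}(u)=\iint e^{iu\cdot(z,y)}p(y|z)\,dy\,\mu(dz).$$

Let $\|\cdot\|_2$ be the $L^2$ norm under the standard Gaussian distribution of $u\in\mathbb R^{K+1}$. For a risk $\alpha$, set

$$\alpha_N=\min(\alpha,n_0^{-1/2}),\qquad r_N=\frac{1+2\sqrt{2K+2J+1}}{\sqrt{n_0\alpha_N}}.$$

A law $p\in\mathcal P$ is *retained* if $\|\hat\varphi-\varphi_{\mu,p}\hat\psi\|_2\le r_N$ for some $\mu$. The **expansion limit** (EL) is the infimum of $\Lambda$ over the retained laws, and is $-\infty$ if none is retained. The test is positive when EL $>0$.

# 3. Results

All proofs are in the Appendix. The main result is Theorem 4.

### 3.1. *Noise titration.*

The failure observed numerically by Freitas et al. (2009) can be seen in closed form.

**Proposition 1.** *On the range $[-1,1]$, consider the stationary signal with $K=1$ and $p(y|z)=\frac12(1+0.9\,y\cos k\pi z)$, where $k$ is a positive integer. Then*

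$$e^{\Lambda}=0.9\left[\frac{2k}3+\frac1k\Big(\frac2{\pi^2}-\frac16\Big)\right].$$

*At every dose of added white Gaussian noise, linear prediction of any memory explains none of the variance, whereas a quadratic term explains a positive fraction.*

With a fixed list of candidate models that includes this term, the F-test of titration therefore detects nonlinearity at any given dose, with probability tending to one as $N$ grows. Yet $\Lambda<0$ for $k=1$. By Theorem 1(b) below, that signal is produced by a mechanism whose perturbations decay exponentially. In this family the quadratic signature also weakens as $\Lambda$ rises (Table 1).

### 3.2. *What the signal reveals about its mechanism.*

Many mechanisms share one transition law. If $p>0$ everywhere, one of them is the *quantile mechanism* $g=Q(z,U)$, where $Q(z,\cdot)$ inverts $F(\cdot|z)$ and $U$ is uniform.

**Theorem 1.** *Let $g$ be any mechanism with law $p\in\mathcal P$.*

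*(a) $E|B_n(z)v|\ge V_n(z,v)$ for all $n,z,v$. Hence $\Gamma_q\ge\Lambda$ for every $q\ge1$.*

*(b) For additive noise and for the quantile mechanism, $E|B_n(z)v|=V_n(z,v)$. Then $\Gamma_1=\Lambda$, and $\lambda\le\Lambda(R)$ almost surely from each point of a trapping set $R$.*

*(c) For each coordinate axis, draw a segment parallel to it across $S$, at a uniformly random position. After $n$ steps, the mean total length of these $K$ curves is at least $D^{-K}e^{(n+K)\Lambda}$.*

Thus $\Lambda>0$ forces stretching and folding, since the curves remain in a bounded region. Nothing similar holds below the first moment.

**Theorem 2.** *Let $p\in\mathcal P$ be positive everywhere, and let $0<q<1$. Among the mechanisms with exactly this law, $\Gamma_q$, and hence $\lambda$, can be made arbitrarily negative.*

### 3.3. *Stability of the exponent.*

A finite recording determines $p$ only approximately. The following result shows that a small error cannot remove the long-term growth.

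**Theorem 3.** *Let $R$ be trapping for $p\in\mathcal P$. For almost every $\gamma<\Lambda(R)$ there are $c>0$ and a continuous homogeneous function $W$, 1-Lipschitz in $v$ and positive somewhere over $R$, such that*

$$TW\ge e^\gamma W+c|v|\qquad\text{on }R\times\mathbb R^K. \tag{1}$$

*Every law $p'\in\mathcal P$ whose matrix satisfies $\sup_{z\in R}\int\|M'-M\|\,dy\le c$ then has intrinsic exponent at least $\gamma$.*

The matrices need not be invertible or irreducible. This matters because both properties fail whenever $K$ exceeds the true memory.

### 3.4. *Validity, power and optimality.*

**Theorem 4.** *Fix $K$, $J$, $\beta$ and $\alpha$, and consider all recordings of Section 2.1 with law in $\mathcal P$.*

*(a) For every $N>K$,*
$$P(\mathrm{EL}\le\Lambda\le\Gamma_1)\ge1-\alpha_N\ge1-\alpha .$$

*(b) Suppose $Z_t$ is stationary and ergodic, with support $R$. Then $R$ is trapping, and $P(\mathrm{EL}\ge\gamma)\to1$ as $N\to\infty$ for every $\gamma<\Lambda(R)$. In particular, $\mathrm{EL}\to\Lambda$ in probability if $p>0$. Every additive-noise mechanism with $\lambda>0$ is detected with probability tending to one.*

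*(c) Any lower confidence bound on $\Gamma_1$ that has risk at most $\alpha$ throughout the class exceeds $\Lambda$ with probability at most $\alpha$.*

*(d) Consider any test of "$\lambda\le0$", or of "$\Gamma_q\le0$" with $0<q<1$, that has risk at most $\alpha$ throughout the class. It rejects with probability at most $\alpha$ for every mechanism in the class, whatever $N$.*

Growth of the moment of order $q$ can therefore be demonstrated from a recording exactly when $q\ge1$.

### 3.5. *Short recordings.*

For a breath-by-breath variable with $K=1$, there is a counting rule that needs no density, no bound $\beta$ and no blank.

Assume $|\eta_t|\le e_0$. Before seeing the data, choose a lag $\ell$ and three intervals $I_1<I_2<I_3$ inside $[a,b]$. At each multiple $t$ of $\ell$, a trial of type $i$ occurs if $[Y_t-e_0,Y_t+e_0]\subset I_i$. A trial of type 1 or 3 succeeds if $Y_{t+\ell}\le a-e_0$. A trial of type 2 succeeds if $Y_{t+\ell}\ge b+e_0$. Keep the first $m$, $2m$ and $m$ trials of the three types, and count missing trials as failures.

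**Proposition 2.** *If $\Gamma_1\le0$ and $3/4<\tau\le1$, the probability of at least $4m\tau$ successes is at most*

$$\exp\Big\{-4m\Big[\tau\log\tfrac{4\tau}3+(1-\tau)\log\big(4(1-\tau)\big)\Big]\Big\}.$$

Twenty successes in 20 trials, or 38 in 40, establish chaos in the mean with a risk below 0.4%. Such counts can fit within the 120 to 160 breaths of a session of Wysocki et al. (2006). The rule is sensitive only to a pronounced fold in the return map.

# 4. Discussion

Within the model of Section 2.1, the expansion limit has the properties that had been attributed to the noise limit. It is a sufficient test, it tolerates both kinds of noise, and its value measures the intensity of stretching.

4.1. *Chaos detection.* The noise limits of Wysocki et al. (2006) indicate nonlinear predictability. They do not establish sensitivity to initial conditions (Proposition 1). Without further assumptions on the mechanism, no reanalysis could establish a positive Lyapunov exponent either (Theorem 4d). The testable form of their hypothesis is $\Gamma_1>0$.

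This is weaker than $\lambda>0$, since occasional large amplifications can dominate a mean. It is a noise-averaged relative of the expansion entropy of Hunt and Ott (2015), which they define for a single realisation of the inputs. The averaging cannot be avoided. If $p>0$, a mechanism can ignore the state with a small probability at each step and still have law $p$. All trajectories then merge after $K$ consecutive such steps.

4.2. *Relation to earlier work.* It is classical that a Markov law has many representations by random maps (Kifer, 1986; Jost et al., 2015). Theorem 1 averages the Jacobian given the path, an idea used for diffusions by Elworthy et al. (1999). Optimality of common random numbers as a coupling is studied by Sixta and Rosenthal (2026). Sensitivity of conditional distributions to the initial state was studied by Fan et al. (1996).

Feng and Shmerkin (2014) and Morris (2016) proved continuity of moment growth rates for products of independent matrices. Theorem 3 concerns matrices driven by a continuous state and has a different proof. Inequality (1) reverses the contraction criterion of Steinsaltz (1999), using a function of indefinite sign in the manner of Lewowicz (1980).

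The statistical step follows the principle of Donoho (1988) that lower semicontinuous quantities admit lower confidence bounds. Deconvolution from a noise-only sample (Neumann, 1997) and characteristic-function fitting of noisy Markov chains (Gassiat et al., 2020) are established methods. Proposition 2 is a random form of the horseshoe count for interval maps (Misiurewicz and Szlenk, 1980).

To our knowledge, the new elements are $\Lambda$ as the exact minimum over mechanisms, the threshold at $q=1$, and the resulting test.

4.3. *Chaos quantification.* Wysocki et al. (2006) noted that a change of noise limit may reflect a change of noise floor. $\Lambda$ is a rate per sample and does not depend on instrument noise, although a noisier instrument can make EL more conservative. $\Lambda$ is also unchanged by a smooth recalibration of flow with positive derivative. The Jacobians of the recalibration cancel along the product defining $V_n$, except at its two ends.

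4.4. *Technical issues.* The guarantee requires that the last $K$ noise-free samples form a state. Hidden variables with longer memory are not covered, and a positive result does not locate the stretching in the brainstem or in the lung. Theorem 4 also needs the bounds $\beta$ and $J$, and so presumes some dynamical noise.

The general test is conservative. For $N=4500$, $K=6$, $J=0$ and $\alpha=1\%$, the radius $r_N$ is about 1.2, which is too large to be useful. We give neither a convergence rate nor an efficient algorithm for the infimum. Any tighter confidence set for $p$ can be substituted without affecting validity. At present, only Proposition 2 is ready for 15-minute sessions.

4.5. *Conclusions and Perspectives.* This study does not decide whether resting ventilation is chaotic. It identifies the form of that claim which recordings can prove, and gives a valid test that attains the best possible limit when all transitions are possible. The next steps are to tighten the confidence set and to apply the test to long recordings accompanied by blanks.

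**Table 1.** Values of the closed-form expressions for the signals of Proposition 1, without added noise.

| $k$ | $\Lambda$ (per sample) | Variance explained by linear terms | Variance explained by the term $X_t^2$ |
|---|---|---|---|
| 1 | −0.46 | 0 | 12.5% |
| 2 | 0.20 | 0 | 0.78% |
| 4 | 0.88 | 0 | 0.05% |

# Appendix

We use the following bound twice. After $K$ applications of $T$, the state consists of the $K$ integration variables. Hence, if $R$ is trapping and $0\le W(z,v)\le w(z)|v|$ on $R$,

$$T^KW(z,v)\le D^K|v|\int_Rw(z')\,dz'\qquad(z\in R). \tag{2}$$

### *First step: proof of Theorem 1.*

For continuous $h$,

$$E\int_0^{g(z,\omega)}h(y)\,dy=\int_0^1h(y)\,(1-F(y|z))\,dy .$$

Differentiating in $z$ gives $E[h(g)\nabla g]=-\int h\,\nabla F\,dy$. The one-step Jacobian is $Av=(\nabla g\cdot v,v_1,\dots,v_{K-1})$, so

$$E[h(g)A]=\int_0^1h(y)M(z,y)\,dy. \tag{3}$$

Both sides define finite matrix-valued measures, so (3) extends to bounded Borel $h$.

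Put $z^0=z$, $z^j=[y_j,z^{j-1}]$ and $M_n=M(z^{n-1},y_n)\cdots M(z^0,y_1)$. Then $V_n=\int|M_nv|\,dy_1\cdots dy_n$. Conditioning on $\omega_1,\dots,\omega_{n-1}$ and using (3) gives, by induction,

$$E[h(X_1,\dots,X_n)B_nv]=\int h\,M_nv\;dy_1\cdots dy_n. \tag{4}$$

Let $\xi(y_1,\dots,y_n)$ be the unit vector along $M_nv$, or zero where $M_nv=0$. Applying (4) to each component of $\xi$ gives $V_n=E[\xi\cdot B_nv]\le E|B_nv|$. This proves (a).

For additive noise, $\nabla g=\nabla f(z)$. For the quantile mechanism, $\nabla g=-\nabla F(y|z)/p(y|z)$ at $y=g$. In both cases $B_n$ is a function of $z,X_1,\dots,X_n$. Equating the total variations of the two measures in (4) then gives $E|B_nv|=V_n$. With the coordinate vectors $e_i$, we obtain $E\|B_n\|\le\sum_iV_n(z,e_i)$. This gives $\Gamma_1\le\Lambda$, and the bound on $\lambda$ follows from the Borel–Cantelli lemma. This proves (b).

The mean total length in (c) is $\sum_i\int_SE|B_n(z)e_i|\,dz$. By (a), it is at least $\int_Sw$, where $w=\sum_iV_n(\cdot,e_i)$. Since $V_n\le w|v|$, (2) gives $D^K\int_Sw\ge\max V_{n+K}\ge e^{(n+K)\Lambda}$. ∎

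### *Second step: proof of Theorem 2.*

The mechanism will read the state through a random staircase and then correct the small distortion of the law.

Fix $\varepsilon>0$. Take a smooth nondecreasing function $s$ with $s(0)=0$ and $s(x+1)=s(x)+1$, whose derivative vanishes outside a fraction $\varepsilon$ of each period. Let $\theta_1,\dots,\theta_K,U$ be independent and uniform on $[0,1]$. For an integer $m$, put

$$\tilde z_i=\frac{s(mz_i+\theta_i)}{m+1},\qquad d_i=\frac{\partial\tilde z_i}{\partial z_i}\ge0 .$$

Then $\tilde z\in S$ and $|\tilde z_i-z_i|\le2/(m+1)$. Also $Ed_i=m/(m+1)$ and $P(d_i>0)\le\varepsilon$. Hölder's inequality gives $Ed_i^q\le\varepsilon^{1-q}$.

The variable $Q(\tilde z,U)$ has the continuous distribution function $F_m(y|z)=EF(y|\tilde z)$. Its derivatives in $z$ are $\partial_iF_m=E[d_i\,\partial_iF(y|\tilde z)]$. Thus $F_m\to F$ and $\nabla F_m\to\nabla F$ uniformly as $m\to\infty$. Define

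$$H_m(z,y)=Q\big(z,F_m(y|z)\big),\qquad g=H_m\big(z,Q(\tilde z,U)\big).$$

Since $F_m(Q(\tilde z,U)|z)$ is uniform, this mechanism has exactly the law $p$.

Differentiating $F(H_m|z)=F_m(y|z)$ gives

$$\nabla H_m=\frac{\nabla F_m(y|z)-(\nabla F)(H_m|z)}{p(H_m|z)},\qquad |\partial_yH_m|\le\frac{\max p}{\min p}.$$

As $H_m\to y$ uniformly, $\nabla H_m\to0$ uniformly. Therefore $|\nabla g|\le o(1)+C\sum_id_i$, where $C$ depends only on $p$, and

$$\kappa:=\sup_zE|\nabla g|^q\le o(1)+C^qK\varepsilon^{1-q}.$$

Choosing $\varepsilon$ small and then $m$ large makes $\kappa$ as small as desired.

Let $\delta_t$ be the derivative of $X_t$ along a unit initial perturbation. Since $\omega_{t+1}$ is independent of the past,

$$E|\delta_{t+1}|^q\le\kappa\sum_{j=0}^{K-1}E|\delta_{t-j}|^q .$$

If $K\kappa<1$, induction gives $E|\delta_t|^q\le(K\kappa)^{t/K}$. Hence $\Gamma_q\le(qK)^{-1}\log(K\kappa)$. ∎

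### *Third step: proof of Theorem 3.*

Identify homogeneous functions over $R$ with functions on the compact set $\Sigma=R\times\{|v|=1\}$. The operator $T$ is bounded and positive on $C(\Sigma)$. To see that $TW$ is continuous, extend $W$ continuously over $S$. Because $R$ is trapping, $TW$ on $R$ does not depend on the extension.

*Choice of γ.* Let $\chi(z,v)=\limsup_nn^{-1}\log V_n(z,v)$. For fixed $z$, the sets $\{v:\chi(z,v)\le\gamma\}$ are nested linear subspaces. So $\chi(z,\cdot)$ takes at most $K$ values on unit vectors.

The set of pairs $(z,\gamma)$ for which $\gamma$ is one of these values is the projection of a Borel set, and so is Lebesgue measurable. By Fubini's theorem it is null. Thus almost every $\gamma$ is not a value of $\chi(z,\cdot)$ for almost every $z\in R$. Fix such a $\gamma<\Lambda(R)$.

Let $G_j$ be the set of $z\in R$ such that

$$V_n(z,v)\le j\,e^{(\gamma-1/j)n}|v|\quad\text{for all }n\text{ and all }v\text{ with }\chi(z,v)\le\gamma. \tag{5}$$

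These sets increase with $j$. They are measurable, since their complements are projections of Borel sets. Almost every $z\in R$ lies in one of them, because the subspace in (5) then has a basis of vectors with $\chi<\gamma$.

Put $b_0=(De^{-\gamma})^K$. Choose $j$ and a Borel set $G\subset G_j$ such that $R\setminus G$ has volume at most $1/(2b_0)$.

*Absence of an eigenmeasure.* Suppose that a probability $\nu$ on $\Sigma$ satisfies

$$\int TW\,d\nu=e^\gamma\int W\,d\nu \tag{6}$$

for all continuous $W$, and hence for all bounded Borel $W$. Then $\sum_{n\ge1}n^{-2}e^{-\gamma n}V_n$ is $\nu$-integrable. So $\chi\le\gamma$ holds $\nu$-almost everywhere.

Put $a_n=e^{-\gamma Kn}V_{Kn}$, so that $\int a_n\,d\nu=1$. Define $LW=\mathbf 1_{R\setminus G}\,e^{-\gamma K}T^KW$. Iterating $a_n=\mathbf 1_Ga_n+La_{n-1}$ gives

$$a_n=\sum_{k=0}^{n-1}L^k(\mathbf 1_Ga_{n-k})+L^na_0 .$$

Define measures $\nu_k$ by $\int W\,d\nu_k=\int L^kW\,d\nu$. By (6), $\nu_k\le\nu$. By (2), on $\Sigma$,

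$$La_0\le b_0\mathbf 1_{R\setminus G},\qquad L(\mathbf 1_{R\setminus G}\,a_0)\le\tfrac12\mathbf 1_{R\setminus G}.$$

So $\nu_k$ has mass at most $C2^{-k}$, with $C=\max(1,2b_0)$. Since $\nu_k\le\nu$, the bound (5) applies $\nu_k$-almost everywhere over $G$. Therefore

$$1=\int a_n\,d\nu\le Cj\sum_{k=0}^{n-1}2^{-k}e^{-K(n-k)/j}+C2^{-n}.$$

The right side tends to zero, so no such $\nu$ exists.

*Construction of W.* Suppose the subspace $\{TW-e^\gamma W\}$ of $C(\Sigma)$ missed the open cone of strictly positive functions. The Hahn–Banach and Riesz theorems would then give a probability satisfying (6). Hence some $W$ has $TW-e^\gamma W>0$ on $\Sigma$.

This strict inequality survives a small uniform change of $W$. By the Stone–Weierstrass theorem we may take $W=|v|\,w(z,v/|v|)$ with $w$ a polynomial. Rescaling makes $W$ 1-Lipschitz in $v$, and compactness gives (1).

Suppose $W\le0$ on all of $\Sigma$. Then $e^\gamma(-W)>T(-W)\ge0$, so $-W$ is bounded below by a positive constant on $\Sigma$. Also $T^n(-W)\le e^{\gamma n}(-W)$. These two facts give $\Lambda(R)\le\gamma$, a contradiction. So $W$ is positive somewhere.

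*Nearby laws.* Let $W_+=\mathbf 1_R\max(W,0)$, and let $T'$ be the operator of $p'$. For $z\in R$, the Lipschitz bound gives

$$T'W_+\ge\int\mathbf 1_R([y,z])\,W([y,z],M'v)\,dy\ge TW-c|v|\ge e^\gamma W .$$

Since also $T'W_+\ge0$, we have $T'W_+\ge e^\gamma W_+$ for all $z\in S$. As $W_+\le|v|$, it follows that $V_n'\ge e^{\gamma n}W_+$. The right side is positive somewhere, so $\Lambda'\ge\gamma$. ∎

### *Fourth step: proof of Theorem 4.*

Theorem 3 with $R=S$ shows that $\Lambda$ is lower semicontinuous on the compact class $\mathcal P$, which makes EL measurable. As an infimum of continuous functions, $\Lambda$ is also upper semicontinuous.

*(a)* Let $\psi$ be the characteristic function of a noise window. Let $\hat\varphi_X$ be the window average for the noise-free signal, and $\mu_N$ the empirical distribution of $Z_K,\dots,Z_{N-1}$. For the true law $p$,

$$\hat\varphi-\varphi_{\mu_N,p}\hat\psi=(\hat\varphi-\hat\varphi_X\psi)+(\hat\varphi_X-\varphi_{\mu_N,p})\psi+\varphi_{\mu_N,p}(\psi-\hat\psi).$$

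Fix $u$. Given $X$, the first bracket averages centred terms of variance at most 1. These terms are independent when their indices differ by more than $K+J$. Its mean square is therefore at most $(2K+2J+1)/n_0$, and the same holds for $\psi-\hat\psi$. The second bracket averages martingale differences of variance at most 1, so its mean square is at most $1/n_0$.

Integrating over $u$ and using Minkowski's inequality gives

$$E\|\hat\varphi-\varphi_{\mu_N,p}\hat\psi\|_2^2\le\alpha_Nr_N^2 .$$

By Markov's inequality, $p$ is retained with probability at least $1-\alpha_N$. In that event EL $\le\Lambda$, and $\Lambda\le\Gamma_1$ by Theorem 1.

*(b)* Let $\pi$ be the stationary distribution. For $\pi$-almost every $z$, the next state lies in $R$ almost surely. By (3), $M(z,y)=0$ for almost every $y$ with $[y,z]\notin R$. The condition $[y,z]\notin R$ is open and $M$ is continuous, so $R$ is trapping.

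Applying $K$ transitions to $\pi$ shows that it has a continuous density. Thus $R$ is the closure of a relatively open set $O\subset S$.

It suffices to treat those $\gamma<\Lambda(R)$ to which Theorem 3 applies. Let $c$ be the corresponding constant. Consider the pairs $(\mu',p')$ with $\sup_{z\in R}\int\|M'-M\|\,dy\ge c$. With weak convergence for $\mu'$, they form a compact set. On this set,

$$\Delta(\mu',p')=\|(\varphi_{\mu',p'}-\varphi_{\pi,p})\psi\|_2$$

is continuous.

Suppose $\Delta=0$ at such a pair. Since $\psi\ne0$ near the origin, the two characteristic functions agree there. They belong to compactly supported measures, so they are analytic and agree everywhere. Hence $\mu'=\pi$, and $F'=F$ for $z\in O$. Differentiation and continuity give $M'=M$ over $R$, a contradiction. So $\Delta\ge\Delta_0$ on this set, for some $\Delta_0>0$.

If $p'$ is retained by means of $\mu'$, then

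$$\Delta(\mu',p')\le r_N+\|\hat\psi-\psi\|_2+\|\hat\varphi-\varphi_{\pi,p}\psi\|_2 .$$

The right side tends to zero in probability, by the bounds in (a) and the ergodic theorem. With probability tending to one, therefore, the true law is retained and every retained law satisfies the condition of Theorem 3. Then EL $\ge\gamma$.

If $p>0$, then $R=S$, and (a) supplies the matching upper bound. If the noise is additive and $\lambda>0$, Theorem 1(b) gives $\Lambda(R)>0$.

*(c) and (d)* For $p\in\mathcal P$, the law $p_\varepsilon=(1-\varepsilon)p+\varepsilon$ is positive and belongs to $\mathcal P$. With the same initial distribution and instrument noise, the recordings under $p$ and $p_\varepsilon$ differ by at most $N\varepsilon$ in total variation.

Let $\gamma>\Lambda$. By upper semicontinuity and Theorem 1(b), the quantile mechanism of $p_\varepsilon$ has $\Gamma_1<\gamma$ for small $\varepsilon$. Under $p$, a valid bound therefore exceeds $\gamma$ with probability at most $\alpha+N\varepsilon$. Letting $\varepsilon\to0$ and then $\gamma\downarrow\Lambda$ proves (c).

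By Theorem 2, $p_\varepsilon$ also has a mechanism with $\lambda\le\Gamma_q<0$. Under $p$, a valid test therefore rejects with probability at most $\alpha+N\varepsilon$. Letting $\varepsilon\to0$ proves (d). ∎

### *Fifth step: proofs of the propositions.*

*Proposition 1.* Here $|M(z,y)|=(0.9k\pi/4)\,|\sin k\pi z|\,(1-y^2)$. This is a product of a function of $z$ and a function of $y$, so

$$e^\Lambda=\frac{0.9k\pi}4\int_{-1}^1|\sin k\pi x|(1-x^2)\,dx .$$

Summing over the $2k$ arches of the sine, the integral equals $\frac4\pi\big[\frac23+(\frac2{\pi^2}-\frac16)k^{-2}\big]$.

Both $\cos k\pi x$ and $x\cos k\pi x$ integrate to zero. Hence the two-step transition density is uniform, and samples two or more steps apart are independent. Also $E(X_{t+1}|X_t)=0.3\cos k\pi X_t$, which is uncorrelated with $X_t$. The signal is therefore white, and remains so when white noise is added.

In contrast, $\mathrm{Cov}(X_{t+1},X_t^2)=0.6(-1)^k/(k\pi)^2\ne0$, and added independent centred noise leaves this covariance unchanged. Without added noise the variances are $1/3$ and $4/45$, so the explained fraction is $12.15/(k\pi)^4$. ∎

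*Proposition 2.* Let $\Phi$ be the random map over $\ell$ steps, and choose $z_i\in I_i$. Let $P_1,P_2,P_3$ be the probabilities of the events $\Phi(z_1)\le a$, $\Phi(z_2)\ge b$ and $\Phi(z_3)\le a$.

Count those of the intervals $[z_1,z_2]$ and $[z_2,z_3]$ for which both endpoint events occur. The count has mean at least $P_1+2P_2+P_3-2$. The image of each counted interval crosses $[a,b]$.

For a composition of independent copies of $\Phi$, the total variation over $[a,b]$ is thus at least $b-a$ times the product of the counts. Total variation is the integral of the absolute derivative, so

$$e^{\ell\Gamma_1}\ge P_1+2P_2+P_3-2 .$$

Let $\bar P_i$ be the supremum of $P_i$ over $I_i$. If $\Gamma_1\le0$, then $\bar P_1+2\bar P_2+\bar P_3\le3$.

Given the past and the whole instrument noise, a trial of type $i$ succeeds with probability at most $\bar P_i$. Let $H$ be the number of successes and $(m_1,m_2,m_3)=(m,2m,m)$. For $s>0$, the ratio of $e^{s\cdot(\text{successes so far})}$ to the product of $1+\bar P_i(e^s-1)$ over the trials so far is a supermartingale. Hence

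$$Ee^{sH}\le\prod_i\big[1+\bar P_i(e^s-1)\big]^{m_i}\le\big[1+\tfrac34(e^s-1)\big]^{4m},$$

where the second step uses the inequality of arithmetic and geometric means. Markov's inequality, optimised over $s$, gives the stated bound. ∎
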